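# Online Stochastic Matching with Edge Arrivals in General Graphs via Offline Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Online stochastic matching with edge arrivals was studied by Gravin, Tang, and Wang (ICALP 2021). Each edge of a known graph exists independently with a known probability, and the edges are revealed one at a time in an adversarial order. The algorithm must accept or reject each existing edge on its arrival, and the goal is a matching of maximum size. The greedy algorithm is $1/2$-competitive. Gravin et al. achieved $0.503$ on bipartite graphs, and no improvement over greedy was known on general graphs.

In this paper, we prove that greedy is not optimal on general graphs by giving a $0.507$-competitive algorithm. We also improve the ratio on bipartite graphs to $0.53$. Both results build on the offline statistics that Tang, Wu, and Wu (STOC 2022) developed for vertex arrivals. Our analysis does not use computer assistance.

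## 1 Introduction

Karp, Vazirani, and Vazirani [KVV90] introduced online matching in a model where the vertices on one side of a bipartite graph arrive with all of their edges. In the more general edge-arrival model, the edges arrive individually. The greedy algorithm, which accepts every edge whose endpoints are unmatched, is $1/2$-competitive. Gamlath et al. [GKMSW19] proved that no randomized algorithm has a better ratio, even on bipartite graphs.

For vertex arrivals, knowing the distribution of the input allows one to bypass the worst-case bound [FMMM09]. Gravin, Tang, and Wang [GTW21] investigated the corresponding question for edge arrivals. In their model the edges exist independently with known probabilities, while the order remains adversarial. They showed that pruning the probabilities and then running greedy is $0.503$-competitive on bipartite graphs, and $0.552$-competitive on bipartite instances that can be pruned to be $2$-regular. They also proved that no algorithm is better than $2/3$-competitive. To our knowledge, the ratio $0.503$ has not been improved, and it has remained open whether $1/2$ can be beaten on general graphs.

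### 1.1 Our Results

**General Graphs.** We answer this question affirmatively with a $0.507$-competitive algorithm. It follows from a reduction that turns any $\Gamma$-competitive algorithm for bipartite graphs into a $\frac{4\Gamma}{1+6\Gamma}$-competitive algorithm for general graphs. The latter ratio exceeds $1/2$ whenever $\Gamma$ does.

**Bipartite Graphs.** We give a $0.53$-competitive algorithm for bipartite graphs. Its advantage over greedy is ten times the previous one.

| Graph | Previous Results | Our Results | Hardness |
|---|---|---|---|
| Bipartite | 0.503 [GTW21] | **0.53** | 2/3 [GTW21] |
| General | 0.5 (greedy) | **0.507** | 2/3 [GTW21] |

*Table 1: Competitive ratios for stochastic edge arrivals in an adversarial order.*

Both algorithms allow arbitrary probabilities and parallel edges, and neither needs to know the order. We do not determine the optimal ratio in either setting. Our guarantees are information-theoretic, and we make no claim about running time.

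### 1.2 Our Techniques

**Independent Estimators for Edges.** Tang, Wu, and Wu [TWW22] assign to an arriving edge the probability that it belongs to the optimal matching, given the current arrival and with all other arrivals resampled. They call this the *independent estimator*. They analyze it one vertex at a time, by viewing the optimum as a selection rule and identifying the worst such rule.

We follow this plan for edge arrivals. The mean of the estimator tells us how much of an edge to ask for. The ratio of its mean to its variance tells us how much of this request can be served online. At every vertex, these ratios are at least as favorable as in the worst-case instance of [TWW22].

**Transfers between Endpoints.** We round with the stationary sampling method of Aminian, Niazadeh, and Nuti [ANN26]. An edge may then receive less than we ask for, because its two endpoints are rarely free. A vertex-by-vertex guarantee fails, since a vertex can lose its edges through no fault of its own. We restore such a guarantee by letting the busier endpoint compensate the other one, in proportion to the shortfall of the edge.

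**A Bipartition from a Resampled Instance.** For general graphs, we run greedy on a resampled instance and split the vertices into matched and unmatched ones. If greedy is close to $1/2$-competitive, almost all of the mass of the estimator crosses this cut. The same cut appears in two-pass streaming algorithms [KMM12], where the second pass rereads the input. Here the resampled instance takes the place of the first pass.

### 1.3 Paper Organization

Section 2 defines the estimator and the rounding scheme. Section 3 identifies the worst case of the estimator at a vertex. Section 4 reduces general graphs to bipartite graphs, and Section 5 presents the bipartite algorithm. One calculation is deferred to Appendix A.

### 1.4 Related Work

With edge weights, the problem is a prophet inequality for matchings [GW19, EFGT20, MMG23]. Aminian et al. [ANN26] recently obtained the ratio $(3-\sqrt5)/2\approx0.382$ on bipartite graphs. These guarantees are below $1/2$, so they do not improve on greedy in the unweighted case.

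Another line of work weakens the adversary's control of the order. It includes random-order edge arrivals [GS17, FLY26] and known i.i.d. edge arrivals [FLW26]. Those results do not apply to an adversarial order.

The constraints on the optimum that we use in Section 3 also appear in the linear programs of Gamlath, Kale, and Svensson [GKS19] and of Huang and Shu [HS21].

## 2 Preliminaries

**Online Stochastic Matching with Edge Arrivals.** We are given a loopless graph $G=(V,E)$ and probabilities $p_e\in(0,1]$. The set $R$ of *realized* edges contains each edge $e$ independently with probability $p_e$. The edges of $E$ arrive in an order that is fixed before $R$ is drawn and is unknown to the algorithm. When $e$ arrives, the algorithm learns its identity and whether $e\in R$. It may accept $e$ if $e\in R$ and the accepted edges remain a matching.

Fix a maximum matching $M^*(R)$ for each $R$, and let $\mathsf{OPT}=\mathbb E|M^*(R)|$. An algorithm is $\Gamma$-competitive if the expected size of its matching is at least $\Gamma\cdot\mathsf{OPT}$ for every instance and order.

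### 2.1 Independent Estimator

The independent estimator of an edge $e$ is
$$X_e=x_e\cdot\mathbb 1[e\in R],\qquad\text{where } x_e=\Pr[e\in M^*(R)\mid e\in R].$$
It is unbiased: its mean $q_e=p_ex_e$ equals $\Pr[e\in M^*(R)]$. Let $\mu_u=\sum_{e\ni u}q_e$. Then
$$\mu_u\le1\qquad\text{and}\qquad\mathsf{OPT}=\sum_eq_e=\frac12\sum_u\mu_u .$$
When $p_e<1$ and $q_e>0$, we also define
$$c_e=\frac{p_e}{1-p_e},\qquad\psi_e=\frac{\mathbb E[X_e]}{\operatorname{Var}[X_e]}=\frac{c_e}{q_e}.$$

### 2.2 Rounding via Stationary Sampling

The method of this subsection is due to Aminian et al. [ANN26]. We include proofs of the two facts that we need.

**Definition 2.1 (Stationary Distribution).** A distribution $\mathcal D$ over the matchings of $G$ is *stationary* if
$$(1-p_e)\,\mathcal D(N\cup\{e\})\le p_e\,\mathcal D(N)\qquad\text{for all } e\in E \text{ and } N\subseteq E\setminus\{e\}.$$
Here $\mathcal D$ is zero on sets that are not matchings.

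**Lemma 2.1.** *For every stationary $\mathcal D$, there is an online algorithm whose output has distribution $\mathcal D$ under every order.*

**Proof.** When $e$ arrives, let $r$ be the probability that $e\in M$, where $M\sim\mathcal D$ is conditioned to agree with all earlier decisions. Summing the defining inequality over the sets $N$ that agree with those decisions gives $(1-p_e)r\le p_e(1-r)$. Hence $r\le p_e$.

If $e$ is realized, accept it with probability $r/p_e$. The realization of $e$ is independent of the past, so $e$ is accepted with conditional probability $r$. The lemma follows from the chain rule. ∎

Given *activities* $\lambda_e>0$, the *Gibbs distribution* assigns probability $\prod_{e\in M}\lambda_e/Z(G)$ to each matching $M$, where $Z(G)$ is the normalizing sum. It is stationary if $\lambda_e\le c_e$ for every $e$. For this distribution, write
$$y_e=\Pr[e\in M],\qquad a_u=\Pr[u\text{ is unmatched}]=1-\sum_{e\ni u}y_e .$$
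The next correlation inequality goes back to Heilmann and Lieb [HL72].

**Lemma 2.2.** *If $G$ is bipartite, then $y_e\ge\lambda_ea_ua_v$ for every edge $e=uv$.*

**Proof.** We have $y_e=\lambda_eZ(G-u-v)/Z(G)$ and $a_u=Z(G-u)/Z(G)$. It therefore suffices to show
$$Z(G-u)\,Z(G-v)\le Z(G)\,Z(G-u-v).$$
Take a matching $M_1$ that misses $u$ and a matching $M_2$ that misses $v$. In their symmetric difference, consider the maximal path starting at $u$. It is either trivial or starts with an edge of $M_2$.

If this path contained $v$, it would end there with an edge of $M_1$ and have even length. This is impossible because $u$ and $v$ lie on opposite sides. Exchanging the two matchings along the path thus gives a pair whose second member misses both $u$ and $v$. The exchange preserves the product of the weights and is undone by repeating it, which proves the inequality. ∎

## 3 The Worst Case of the Independent Estimator

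An edge with large $\psi_e$ can be given an activity much larger than $q_e$. The next lemma says that a vertex with large $\mu_u$ must have many such edges. The profile $1/(1-t)$ on its right-hand side is that of the worst-case instance in [TWW22, Section 6], which applies a priority rule to many edges of small probability.

**Lemma 3.1.** *Fix a vertex $u$ whose edges all satisfy $p_e<1$ and $q_e>0$. For every concave nondecreasing function $\varphi$ on $[0,\infty)$,*
$$\sum_{e\ni u}q_e\,\varphi(\psi_e)\ \ge\ \int_0^{\mu_u}\varphi\Big(\frac1{1-t}\Big)\,dt .$$

**Proof.** Number the edges at $u$ so that $\psi_1\le\dots\le\psi_k$, and let $T_i=q_1+\dots+q_i$, with $T_0=0$. The optimum selects at most one of the first $i$ edges, and only if one of them is realized. Since $1-p_j=1/(1+c_j)\ge e^{-c_j}$,
$$T_i\le1-\prod_{j\le i}(1-p_j)\le1-\exp\Big(-\sum_{j\le i}c_j\Big).$$
Consequently,
$$\Delta_i:=\sum_{j\le i}q_j\psi_j-\int_0^{T_i}\frac{dt}{1-t}=\sum_{j\le i}c_j+\ln(1-T_i)\ \ge\ 0 .$$

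Let $\gamma_i$ be the right derivative of $\varphi$ at $\psi_i$, and let $\gamma_{k+1}=0$. This sequence is nonincreasing. By concavity,
$$\varphi(\psi_i)-\varphi\Big(\frac1{1-t}\Big)\ge\gamma_i\Big(\psi_i-\frac1{1-t}\Big).$$
Integrate over $[T_{i-1},T_i]$ and sum over $i$. The difference between the two sides of the lemma is then at least
$$\sum_i\gamma_i(\Delta_i-\Delta_{i-1})=\sum_i(\gamma_i-\gamma_{i+1})\Delta_i\ge0 .\qquad∎$$

## 4 Breaking 1/2 for General Graphs

**Theorem 4.1.** *If there is a $\Gamma$-competitive algorithm for bipartite graphs, then there is a $\frac{4\Gamma}{1+6\Gamma}$-competitive algorithm for general graphs. In particular, by Theorem 5.1, general graphs admit a $0.507$-competitive algorithm.*

Let $\pi$ be an order that minimizes the expected size of the greedy matching, and let $g$ be this minimum. If the actual order is known, it may be used as $\pi$ instead.

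**Mix of Greedy and a Resampled Cut.** With probability $\frac{6\Gamma}{1+6\Gamma}$, run greedy. Otherwise, do the following.

1. Draw an independent copy of $R$ and run greedy on it in the order $\pi$. Let $A$ be the set of matched vertices.
2. Let $H_A$ consist of the edges of $G$ with exactly one endpoint in $A$. Run the bipartite algorithm on the actual arrivals in $H_A$, and reject all other edges.

We first bound the mass of the estimator that lies outside $A$. Define
$$\beta=\sum_{e=uv}q_e\cdot\Pr[u\notin A,\ v\notin A].$$

**Lemma 4.1.** $\beta\le2g-\mathsf{OPT}$.

**Proof.** Let $M$ be the greedy matching of $R$ in the order $\pi$. Call an edge of $M$ *safe* if neither of its endpoints has a realized edge to a vertex that $M$ leaves unmatched.

Give weight $1/2$ to the endpoints of safe edges, weight $1$ to all other matched vertices, and weight $0$ to unmatched vertices. Because $M$ is maximal, every realized edge has a matched endpoint. If its other endpoint is unmatched, the matched one has weight $1$. Otherwise, both have weight at least $1/2$. The weights thus form a fractional vertex cover of $R$, and
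$$|M^*(R)|\le2|M|-\#\{\text{safe edges}\}.\tag{4.1}$$

For $e=uv$, let $B_e$ be the event that greedy on $R\setminus\{e\}$ leaves both $u$ and $v$ unmatched. This event is independent of whether $e\in R$. Greedy on $R$ leaves both vertices unmatched exactly when $e\notin R$ and $B_e$ occurs. Hence
$$\Pr[u\notin A,\ v\notin A]\le\Pr[B_e].$$

Now suppose that $B_e$ occurs and $e\in R$. Greedy on $R$ accepts $e$. All of its other decisions are the same as on $R\setminus\{e\}$, because that run accepts no edge at $u$ or $v$. By maximality of that run, the other realized edges at $u$ and $v$ all lead to matched vertices. So $e$ is safe, and
$$\Pr[e\text{ is safe}]\ge p_e\Pr[B_e]\ge q_e\Pr[u\notin A,\ v\notin A].$$
Taking expectations in (4.1) gives $\mathsf{OPT}\le2g-\beta$. ∎

**Lemma 4.2.** *The optimum of the instance $H_A$ satisfies $\mathbb E_A[\mathsf{OPT}(H_A)]\ge4\,\mathsf{OPT}-6g$.*

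**Proof.** The set $A$ is independent of the actual realization, so restricting $M^*(R)$ to $H_A$ shows that $\mathsf{OPT}(H_A)\ge\sum_{e\in H_A}q_e$. For $e=uv$,
$$\mathbb 1[e\in H_A]=2-2\cdot\mathbb 1[u\notin A,\ v\notin A]-\mathbb 1[u\in A]-\mathbb 1[v\in A].$$
Multiply by $q_e$, sum over the edges, and take expectations. Using $\mu_u\le1$ and $\mathbb E|A|=2g$, we obtain
$$\mathbb E_A[\mathsf{OPT}(H_A)]\ge2\,\mathsf{OPT}-2\beta-\sum_u\mu_u\Pr[u\in A]\ge2\,\mathsf{OPT}-2\beta-2g .$$
The claim follows from Lemma 4.1. ∎

**Proof of Theorem 4.1.** Greedy obtains at least $g$ in the actual order. By Lemma 4.2, the other branch obtains at least $\Gamma(4\,\mathsf{OPT}-6g)$. The mix therefore obtains at least
$$\frac{6\Gamma}{1+6\Gamma}\cdot g+\frac{\Gamma}{1+6\Gamma}\cdot(4\,\mathsf{OPT}-6g)=\frac{4\Gamma}{1+6\Gamma}\cdot\mathsf{OPT}.$$
For $\Gamma=0.53$, the ratio is $2.12/4.18>0.507$. ∎

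## 5 Bipartite Graphs

**Theorem 5.1.** *Every bipartite instance has a stationary distribution whose expected matching size is at least $0.53\cdot\mathsf{OPT}$. Hence there is a $0.53$-competitive algorithm for bipartite graphs.*

We may assume that every $p_e<1$. For the general case, apply the result to the probabilities $\min\{p_e,1-1/k\}$ and take a convergent subsequence of the resulting distributions as $k\to\infty$. The inequalities in Definition 2.1 pass to the limit, and $\mathsf{OPT}$ is continuous in the probabilities.

We also discard the edges with $q_e=0$. From now on, Lemma 3.1 applies at every vertex.

### 5.1 Our Algorithm

We ask for $4/3$ times the mean of each estimator. An edge receives less only when its activity is already as large as stationarity allows.

**Lemma 5.1.** *There are activities $0<\lambda_e\le c_e$ such that every edge $e=uv$ satisfies:*

1. $y_e\le\frac43q_e$;
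2. *if $y_e<\frac43q_e$, then $y_e\ge q_e\psi_e\,a_ua_v$.*

**Proof.** Write $\lambda_e=\exp(\xi_e)$, and maximize
$$\frac43\sum_eq_e\xi_e-\ln Z(G)\qquad\text{subject to }\ \xi_e\le\ln c_e\ \text{ for all }e .$$
Since $Z(G)\ge1$, the objective tends to $-\infty$ when any $\xi_e$ does. The maximum is therefore attained.

The partial derivative in $\xi_e$ is $\frac43q_e-y_e$. At the maximum it is nonnegative, and it is zero unless $\lambda_e=c_e=q_e\psi_e$. The second property now follows from Lemma 2.2. ∎

**Independent Estimator + Stationary Sampling.** Compute the activities of Lemma 5.1, and sample their Gibbs distribution online using Lemma 2.1. The expected size of the output is $\mathsf{ALG}=\sum_ey_e$.

### 5.2 Competitive Ratio

Define the *shortfall* of an edge and the *compensation rate* of a vertex with availability $a$ by
$$d_e=q_e-\tfrac34y_e\ge0,\qquad\eta(a)=\min\Big\{1,\frac1{7a}\Big\}.$$
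Each vertex $u$ pays $d_e\,\eta(a_u)$ to the other endpoint of each incident edge $e$. Its *surplus* after all payments is
$$F_u=(1-a_u)-0.53\,\mu_u+\sum_{e=uv}d_e\big(\eta(a_v)-\eta(a_u)\big),$$
where the sum is over the edges at $u$. The payments cancel in total, so
$$\sum_uF_u=2\,(\mathsf{ALG}-0.53\cdot\mathsf{OPT}).$$
Theorem 5.1 therefore follows from the next lemma.

**Lemma 5.2.** *$F_u\ge0$ for every vertex $u$.*

### 5.3 Proof of Lemma 5.2

Fix $u$, and write $a=a_u$, $\mu=\mu_u$ and $F=F_u$. The total shortfall at $u$ is
$$\sum_{e\ni u}d_e=\mu-\tfrac34(1-a).\tag{5.1}$$

#### 5.3.1 Vertices with $a\le0.3$

Every neighbor has $\eta(a_v)\ge1/7$. By (5.1) and $\mu\le1$,
$$F\ge0.47-a-\Big(\eta(a)-\frac17\Big)\frac{1+3a}4 .$$
The right-hand side is decreasing on $(0,1/7]$. On $[1/7,0.3]$, it equals the concave function
$$0.47-\frac1{14}-\frac{25a}{28}-\frac1{28a}.$$
This function exceeds $0.02$ at $a=1/7$ and exceeds $0.01$ at $a=0.3$. Hence $F\ge0$.

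#### 5.3.2 Vertices with $a\ge0.3$

Now $\eta(a)=1/(7a)$. Let $\theta=0.53+\frac1{7a}$ and $Q=\frac{3a}{28}$. By (5.1),
$$F=(1-a)\Big(1+\frac3{28a}\Big)-\theta\mu+\sum_{e=uv}d_e\,\eta(a_v).\tag{5.2}$$

For a parameter $P>0$, define
$$\nu=\frac{7P^2}a,\qquad h(\psi)=2P\sqrt\psi-Q\psi,\qquad\varphi(\psi)=\min\Big\{1,\ h\big(\min\{\psi,P^2/Q^2\}\big)\Big\}.$$
The function $h$ is concave and attains its maximum $P^2/Q=4\nu/3$ at $\psi=P^2/Q^2$. Thus $\varphi$ is concave and nondecreasing.

The next lemma removes all dependence on the neighbors of $u$. An edge with large $\psi_e$ either is matched often or brings a large payment.

**Lemma 5.3.** *Every edge $e=uv$ at $u$ satisfies $\nu y_e+d_e\,\eta(a_v)\ge q_e\,\varphi(\psi_e)$.*

**Proof.** Let $z=y_e/q_e\in(0,4/3]$ and $\psi=\min\{\psi_e,P^2/Q^2\}$. If $z<4/3$, then Lemma 5.1 gives $a_v\le z/(a\psi)$. If $z=4/3$, then $d_e=0$. In either case,
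$$\frac{\nu y_e+d_e\,\eta(a_v)}{q_e}\ge\nu z+\Big(1-\frac{3z}4\Big)\min\Big\{1,\frac{a\psi}{7z}\Big\}.$$

Suppose first that the minimum is $1$. The expression $\nu z+1-3z/4$ is affine in $z$, so on $[0,4/3]$ it is at least $\min\{1,4\nu/3\}\ge\varphi(\psi_e)$.

Otherwise, the AM-GM inequality shows that the right-hand side is
$$\nu z+\frac{a\psi}{7z}-Q\psi\ge2P\sqrt\psi-Q\psi\ge\varphi(\psi_e).\qquad∎$$

Sum Lemma 5.3 over the edges at $u$, and use $\sum_{e\ni u}y_e=1-a$. Together with Lemma 3.1 and (5.2), this gives $F\ge L(a,\mu,P)$ for every $P>0$, where
$$L(a,\mu,P)=(1-a)\Big(1+\frac3{28a}-\frac{7P^2}a\Big)-\int_0^\mu\Big(\theta-\varphi\Big(\frac1{1-t}\Big)\Big)\,dt .$$

The following lemma, proved in Appendix A, completes the proof of Lemma 5.2.

**Lemma 5.4.** *For every $a\in[0.3,1]$, there is a $P>0$ such that $L(a,\mu,P)\ge0$ for all $\mu\in[0,1]$.*

## Appendix A: From the Worst-case Profile to the Competitive Ratio

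**Reminder of Lemma 5.4.** *For every $a\in[0.3,1]$, there is a $P>0$ such that $L(a,\mu,P)\ge0$ for all $\mu\in[0,1]$.*

**Proof of Lemma 5.4.** We use two choices of $P$.

**(a) $0.3\le a\le0.48$.** Choose $P=4Q=3a/7$, so that $P^2/Q^2=16$. The maximum of $h$ is
$$12a/7<0.823<\min\{1,\theta\}.$$
The integrand in $L$ is therefore nonnegative, and it suffices to consider $\mu=1$. Substituting $x=1-t$,
$$\int_0^1\varphi\Big(\frac1{1-t}\Big)dt=Q\int_{1/16}^1\Big(\frac8{\sqrt x}-\frac1x\Big)dx+Q=Q\,(13-\ln16).$$
Since $3(13-\ln16)>30.68$,
$$28a\cdot L\ge(1-a)(3+28a-36a^2)-14.84a-4+30.68a^2=36a^3-33.32a^2+10.16a-1 .$$
Write $a=\frac13+\tau$, where $\tau\ge-\frac1{30}$. The last polynomial equals
$$\frac4{225}-\frac4{75}\tau+(2.68+36\tau)\tau^2\ \ge\ \frac4{225}-\frac4{75}\tau+\tau^2 .$$
This quadratic has a negative discriminant, so $L\ge0$.

**(b) $0.48\le a\le1$.** Choose $P=0.33a+0.06$. In this range,
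$$\theta<0.828\qquad\text{and}\qquad h(9)=0.36+\Big(1.98-\frac{27}{28}\Big)a>0.847 .$$
We have $\varphi\ge\min\{1,h\}$ everywhere, so $\varphi(9)\ge\theta$. The integrand in $L$ is thus nonpositive for $t\ge8/9$.

The integrand is also nonincreasing. Let $\mu'\le8/9$ be the smaller of $\mu$ and the first point at which it is nonpositive. Replacing $\mu$ by $\mu'$ does not decrease the integral. For $t<\mu'$ we have $\varphi<\theta<1$, and hence $\varphi\ge h$.

Put $s=1-\sqrt{1-\mu'}\in[0,2/3]$. The integral in $L$ is at most
$$\theta(2s-s^2)-4Ps-2Q\ln(1-s).$$
The power series of $(-2\ln(1-s)-2s)/s^2$ has positive coefficients, and its value at $s=2/3$ is below $1.95$. Hence $-2\ln(1-s)\le2s+2s^2$. As $\theta>2Q$, the integral is at most
$$2(\theta+Q-2P)s-(\theta-2Q)s^2\le\frac{(\theta+Q-2P)^2}{\theta-2Q}.$$

Direct substitution gives
$$\begin{aligned}
7a\,(\theta+Q-2P)&=(1-a)(1+3.87a),\\
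7a\,(\theta-2Q)&=1+3.71a-1.5a^2,\\
7a\Big(1+\frac3{28a}-\frac{7P^2}a\Big)&=0.5736+5.0596a-5.3361a^2 .
\end{aligned}$$
It follows that $L\ge0$ provided that
$$D=(1+3.71a-1.5a^2)(0.5736+5.0596a-5.3361a^2)-(1-a)(1+3.87a)^2$$
is nonnegative. With $a=\frac12+\tau$, the exact expansion is
$$D=0.0809375+0.48037375\,\tau-1.2702055\,\tau^2+3.598869\,\tau^3+8.00415\,\tau^4 .$$
For $-0.02\le\tau\le0$, the negative terms have total absolute value less than $0.011$, so $D>0$. For $\tau\ge0$,
$$D\ge0.08+\tau\,(0.48-1.28\tau+3.5\tau^2)>0,$$
because the quadratic factor has a negative discriminant. ∎
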